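# Zig-zag bivariate polynomial codes have recovery threshold KL: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hasırcıoğlu, Gómez-Vilardebó and Gündüz showed that their zig-zag codes for distributed matrix multiplication can be decoded from $KL+\max\{0,(\mu-2)(L/\mu-1)\}$ responses, for almost all evaluation points. We give a short, self-contained proof. It also removes the second term: $KL$ responses suffice, which is optimal. The proof is one induction, using partial fractions and the one-variable Wronskian.

## 1. The result

Let $\mathcal P_{K,L}$ be the space of real polynomials $f(x,y)$ with $\deg_x f<K$ and $\deg_y f<L$. In the codes of [1], a master must recover a matrix polynomial $A(x)B(y)$ whose entries lie in $\mathcal P_{K,L}$. It is enough to treat one entry $f$. Worker $i$ has a point $(x_i,y_i)$ and returns the derivatives $\partial_x^k\partial_y^l f(x_i,y_i)$ one at a time, in a fixed order.

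Fix a positive divisor $\mu$ of $L$, called $\mu_B$ in [1]. In the **N-zig-zag order**, used by the code BPC-NZO, the derivative
$$\partial_x^k\partial_y^{q\mu+l}\qquad(0\le k<K,\quad 0\le l<\mu,\quad 0\le q<L/\mu)$$
has position $qK\mu+k\mu+l$, counting from zero. The **Z-zig-zag order**, used by BPC-ZZO, is obtained by exchanging $(x,K)$ with $(y,L)$.

### What was known

The main theorem of [1] (Theorem 1 there) says that, for almost all points, $f$ is determined once the workers have returned a total of
$$KL+\max\{0,(\mu-2)(L/\mu-1)\}\tag{1}$$
responses in N-zig-zag order. It makes the symmetric statement for the Z-zig-zag order. The bound (1) equals $KL$ only for $\mu\in\{1,2,L\}$.

The proof in [1] uses shifts and coalescence of nodes, a method from Birkhoff interpolation [2]. It takes five lemmas and three appendices. It expands the determinant in iterated Taylor series, tracks the resulting sums of determinants, finds "quasi-unique" shifts by a case analysis, and discards responses when none of the cases applies. I know of no other proof and of no improvement to (1).

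### What is new

**Theorem.** *Let $\mu\mid L$, and let $w_1,\dots,w_m$ be nonnegative integers with sum $KL$. Map $f\in\mathcal P_{K,L}$ to its first $w_i$ derivatives in N-zig-zag order at $(x_i,y_i)$, for $i=1,\dots,m$. The determinant of this linear map is a nonzero polynomial in $x_1,y_1,\dots,x_m,y_m$.*

A nonzero polynomial vanishes on a set of measure zero, and there are finitely many patterns $(w_i)$ for a given number of workers. So for almost every choice of points, the first $KL$ responses determine $f$, whichever workers they come from. Exchanging the variables gives the same conclusion for the Z-zig-zag order. This implies both parts of [1, Theorem 1], and also its Corollary 1.

Fewer than $KL=\dim\mathcal P_{K,L}$ responses never suffice, so the recovery threshold is exactly $KL$. The number (1) is called the worst-case threshold in [1], where the argument addresses its sufficiency. The Theorem shows that it is not attained when $2<\mu<L$.

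The new idea is to replace polynomials by rational functions with generic poles. This gives a larger class of problems in which a direct induction works. The interpolation determinant is never expanded, and no response is discarded.

Two devices are borrowed. Moving a node onto a line comes from Hirschowitz's Horace method [3]. Handling leftover conditions on a line by the independence of generic jets is also standard; see [4] and [5, §2]. No result of [1]–[5] is used in the proof.

## 2. Two standard facts

Say that $f$ *vanishes on* $D\subset\mathbb Z_{\ge0}^2$ at a point if $\partial_x^k\partial_y^l f=0$ there for all $(k,l)\in D$. The product rule gives the first fact.

**Unit rule.** *Suppose $D$ is closed under decreasing either coordinate. Vanishing on $D$ at $(x_0,y_0)$ is unaffected by multiplication by a rational function of $y$ that is finite and nonzero at $y_0$.*

**Wronskian lemma.** *Let $F$ be the real span of finitely many one-variable rational functions with coefficients in a field $\Bbbk\subset\mathbb R$. Let $\eta\in\mathbb R$ be transcendental over $\Bbbk$. If some nonzero $h\in F$ satisfies*
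$$h(\eta)=h'(\eta)=\dots=h^{(r-1)}(\eta)=0,$$
*then these $r$ conditions are linearly independent on $F$.*

*Proof.* By elimination, choose a basis $h_1,\dots,h_\nu$ of $F$, with coefficients in $\Bbbk$, whose orders at $0$ are distinct. As in [6], the lowest Laurent coefficient of the Wronskian $\det(h_j^{(i-1)})$ is a nonzero multiple of the Vandermonde determinant of these orders. So the Wronskian is a nonzero rational function over $\Bbbk$, and it does not vanish at $\eta$. Hence $h\mapsto(h(\eta),\dots,h^{(\nu-1)}(\eta))$ is an isomorphism $F\to\mathbb R^\nu$. The hypothesis forces $r<\nu$, and the claim follows. ∎

## 3. Reduction to interpolation with poles

Write $a^+=\max(a,0)$. For an integer $n\ge0$, let
$$Z(n)=\{(k,l)\in\mathbb Z_{\ge0}^2:\ l<\mu,\ \ k\mu+l<n\}.$$
These are the first $n$ cells of a strip of height $\mu$, filled column by column. Put
$$V(\eta,n)=\operatorname{span}\{x^k(y-\eta)^{-l-1}:(k,l)\in Z(n)\}.$$

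A **system** consists of $m\ge1$ *poles* $\eta_j$ with integer sizes $p_j\ge0$, and $m$ *nodes* $(x_i,y_i)$ with integer sizes $n_i\ge0$. The $3m$ real parameters $\eta_j,x_i,y_i$ are taken algebraically independent over $\mathbb Q$. The unknown is a function
$$f\in V=\bigoplus_{j=1}^m V(\eta_j,p_j),$$
and the equations say that $f$ vanishes on $Z(n_i)$ at $(x_i,y_i)$ for every $i$.

Call the system **separated** if no $p_j$ lies strictly between $\min_i n_i$ and $\max_i n_i$.

**Proposition.** *The matrix of every separated system has full rank.*

**Proof of the Theorem.** Choose algebraically independent points, and let $f\in\mathcal P_{K,L}$ have all the specified derivatives equal to zero. It suffices to show that $f=0$.

Write $w_i=q_iK\mu+n_i$ with $0\le n_i<K\mu$, and put $b=L/\mu-\sum q_i$. Then $\sum n_i=bK\mu$, so $0\le b<m$.

For $l<q_i\mu$, the polynomial $\partial_y^l f(x,y_i)$ has degree less than $K$ and vanishes to order at least $K$ at $x_i$, so it is zero. Therefore
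$$f=g\prod_i(y-y_i)^{q_i\mu}\qquad\text{with } g\in\mathcal P_{K,b\mu}.$$
The remaining $n_i$ conditions say that $f/(y-y_i)^{q_i\mu}$ vanishes on $Z(n_i)$ at $(x_i,y_i)$. By the unit rule, so does
$$g\Big/\prod_{j=1}^b(y-\eta_j)^\mu .$$
By partial fractions, this function is a solution of the system with $b$ poles of size $K\mu$ and $m-b$ poles of size $0$. That system is square and separated. The Proposition gives $g=0$. ∎

## 4. Proof of the Proposition

Let $S\subset V$ be the space of solutions. Let $R$ be the space of *relations*, meaning the combinations of equations
$$\lambda(f)=\sum_i\sum_{(k,l)\in Z(n_i)}c_{ikl}\,\partial_x^k\partial_y^l f(x_i,y_i)$$
that vanish on all of $V$. By rank–nullity,
$$\dim S-\dim R=e:=\sum_j p_j-\sum_i n_i .$$
We call $e$ the *excess*. Full rank means that $S=0$ or $R=0$. This is equivalent to $\dim S\le e^+$, and also to $\dim R\le(-e)^+$.

Suppose the Proposition is false. Choose a counterexample and an integer $d$ such that all its sizes are at most $d\mu$, with $m+d$ as small as possible. Clearly $d\ge1$. We will make one pole full and another empty, and then remove a node.

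### Step 1. The first and last columns both matter

*In every counterexample with these values of $m$ and $d$:*

* **(a)** *some solution has a nonzero coefficient of $x^{d-1}$;*
* **(b)** *some relation has a nonzero coefficient $c_{i0l}$.*

For $t\ge0$ put
$$e(t)=\sum_j\min(p_j,t)-\sum_i\min(n_i,t).$$
We have $e(t)\le0$ for $t\le\min n_i$, and $e(t)\le e$ for $t\ge\max n_i$. In between, the first sum is affine by separation and the second is concave, so $e(t)$ is convex. Hence
$$e(t)\le e^+\qquad\text{for all }t\ge0.\tag{2}$$
Note also that applying one nondecreasing function to all the sizes preserves separation.

Suppose (a) fails. Put $t=(d-1)\mu$ and replace every size $n$, of poles and nodes alike, by $\min(n,t)$. Every element of $S$ solves the new system, which has excess $e(t)$ and has full rank by minimality. By (2), $\dim S\le e(t)^+\le e^+$, a contradiction.

Suppose (b) fails. Replace every size $n$ by $(n-\mu)^+$. The new system has excess $e-e(\mu)$ and has full rank by minimality. Its space of unknowns is $\partial_xV$. So every $\lambda\in R$ has the form $\lambda'\circ\partial_x$, where $\lambda'$ is a relation of the new system. By (2), $\dim R\le(e(\mu)-e)^+\le(-e)^+$, a contradiction.

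### Step 2. We may assume that $p_1=d\mu$

By (a), some pole, say the first, has size $p_1=d\mu-r$ with $0\le r<\mu$. Let $T=\bigoplus_{j\ge2}V(\eta_j,p_j)$. For every real $\eta\notin\{\eta_2,\dots,\eta_m\}$,
$$(y-\eta)^\mu\,\bigl(T\oplus V(\eta,d\mu)\bigr)=T\oplus\mathcal P_{d,\mu}.\tag{3}$$
Indeed, $(y-\eta)^\mu V(\eta,d\mu)=\mathcal P_{d,\mu}$. Expanding $(y-\eta)^\mu$ in powers of $y-\eta_j$ shows that it multiplies $V(\eta_j,p_j)$ into $V(\eta_j,p_j)+\mathcal P_{d,\mu}$. So the left side of (3) is contained in the right, and their dimensions agree.

Raise $p_1$ to $d\mu$. By (3) and the unit rule, multiplication by $(y-\eta_1)^\mu$ identifies the new solution space with
$$U=\{g\in T\oplus\mathcal P_{d,\mu}:\ g\text{ satisfies the equations at all nodes}\}.$$
This space does not involve $\eta_1$: it has a basis over the field generated by the other parameters.

The basis functions just added are $x^{d-1}(y-\eta_1)^{-l-1}$ for $\mu-r\le l<\mu$. So the old space $S$ corresponds to those $g\in U$ whose coefficient of $x^{d-1}$ vanishes to order at least $r$ at $\eta_1$. By (a), some such coefficient is nonzero. The Wronskian lemma, applied to the space of $x^{d-1}$-coefficients of elements of $U$, gives
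$$\dim U=\dim S+r.$$

The excess has also risen by $r$, so $\dim R$ is unchanged. The new system is separated and has nonzero solutions and relations. It is therefore again a counterexample, and we continue with it.

### Step 3. We may also assume that $m\ge2$ and $p_m=0$

For a combination $\lambda$ of the equations, define a rational function of $z$ by
$$h_\lambda(z)=\lambda\Bigl(\frac1{y-z}\Bigr)=-\sum_{i,l}\frac{l!\,c_{i0l}}{(z-y_i)^{l+1}}.$$
Differentiating in $z$ gives
$$h_\lambda^{(l)}(\eta_j)=l!\,\lambda\bigl((y-\eta_j)^{-l-1}\bigr).\tag{4}$$

By (b), some relation $\lambda$ has $h_\lambda\ne0$. By (4), this function vanishes to order at least $\min(p_j,\mu)$ at each $\eta_j$. Its numerator over $\prod_i(z-y_i)^\mu$ has degree less than $m\mu$. Hence some $p_j<\mu$. Since $p_1=d\mu$, we have $j\ne1$, and we may take $j=m$.

Lower $p_m$ to $0$. The new relation space $R'$ does not involve $\eta_m$. Since the old $p_m$ is less than $\mu$, (4) shows that $R$ consists of those $\lambda\in R'$ for which $h_\lambda$ vanishes to order at least $p_m$ at $\eta_m$. Some such $h_\lambda$ is nonzero. The Wronskian lemma, applied to $\{h_\lambda:\lambda\in R'\}$, gives
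$$\dim R'=\dim R+p_m.$$

The excess has fallen by $p_m$, so $\dim S$ is unchanged. Again we have a separated counterexample, and we continue with it.

### Step 4. The full pole absorbs a node

Now $p_1=d\mu$ and $p_m=0$. Let $\alpha=\min n_i$ and $\beta=\max n_i$. Number the nodes so that $n_1=\alpha$ if $\alpha+\beta\le d\mu$, and $n_1=\beta$ otherwise. Then $d\mu-n_1$ is either at least $\beta$ or less than $\alpha$.

Consider the system with nodes $2,\dots,m$ and with poles
$$y_1,\ \eta_2,\dots,\eta_{m-1}\qquad\text{of sizes}\qquad d\mu-n_1,\ p_2,\dots,p_{m-1}.$$
It is separated and has excess $e$. By minimality it has full rank. We compare it with our counterexample.

Define $T$ and $U$ as in Step 2 for the current counterexample, so that $S\cong U$. Apply (3) with $\eta=y_1$. Each $g\in T\oplus\mathcal P_{d,\mu}$ is uniquely of the form $(y-y_1)^\mu f$, where
$$f=\tau+\sum_{l=0}^{\mu-1}a_l(x)(y-y_1)^{l-\mu},\qquad \tau\in T,\quad\deg a_l<d.$$
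Let $\rho_l$ be the number of cells in row $l$ of $Z(n_1)$. Since $\tau$ has no pole at $y_1$, the equations for $g$ at node 1 say exactly that $(x-x_1)^{\rho_l}$ divides $a_l$ for each $l$. With $s=1/x_1$, this means that
$$f\in T\oplus\operatorname{span}\bigl\{(1-sx)^{\rho_l}x^k(y-y_1)^{l-\mu}:\ 0\le l<\mu,\ 0\le k<d-\rho_l\bigr\}.\tag{5}$$
By the unit rule, the equations at nodes $2,\dots,m$ may be imposed on $f$ instead of $g$. Let $M(s)$ be their matrix on the standard basis of $T$ and the functions listed in (5). Then $S\cong\ker M(1/x_1)$.

The entries of $M(s)$ are polynomials in $s$ whose coefficients do not involve $x_1$. Moreover,
$$k<d-\rho_l\iff(d-1-k)\mu+l\ge n_1\iff(k,\mu-1-l)\in Z(d\mu-n_1).$$
So at $s=0$ the functions listed in (5) are the standard basis of $V(y_1,d\mu-n_1)$. Thus $M(0)$ is the matrix of the smaller system, and it has full rank.

A minor of $M(s)$ that is nonzero at $0$ is also nonzero at $1/x_1$, which is transcendental over the field of its coefficients. Hence $M(1/x_1)$ has full rank, and $\dim S=e^+$. This contradicts the choice of a counterexample. ∎

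## 5. Two remarks

**Values instead of derivatives.** The supplement to [1] treats a variant in which worker $i$ returns the values $f(x_{i,k},y_{i,l})$, with $(k,l)$ in zig-zag order. The threshold $KL$ holds for this variant too. An initial segment of the order is closed under decreasing either coordinate. So the responses determine, for each $(k,l)$ in the segment, the divided difference of $f$ on $x_{i,0},\dots,x_{i,k}$ and $y_{i,0},\dots,y_{i,l}$. These divided differences are polynomials in the points. When each worker's points coincide, they become $\partial_x^k\partial_y^l f/(k!\,l!)$. By the Theorem, their determinant is not identically zero.

**The hypothesis $\mu\mid L$ cannot be dropped.** Take $K=L=3$ and $\mu=2$, and let three workers each return their first three derivatives $f,\partial_yf,\partial_xf$. Some nonzero $Q\in\mathcal P_{2,2}$ vanishes at their three points. All nine responses then vanish for $f=Q^2$. This is the classical example of three double points in bidegree $(2,2)$.
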